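\documentclass[leqno,11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,mathtools}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\PP{\mathbb P}
\newcommand\cO{\mathcal O}
\newcommand\cC{\mathcal C}
\newcommand\J{\mathsf J}
\newcommand\ch{\operatorname{ch}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\PT{\operatorname{P}}
\newcommand\DT{\operatorname{I}}
\newcommand\ee{\mathrm e}
\newcommand\qh{\hat q_0}
\newcommand\hh{\widehat h}
\newcommand\mt{\widetilde m}
\newcommand\al{\alpha}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Con}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\begin{document}
\title{Non-polar rank zero DT invariants: the OSV conjecture from S-duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
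Let $X$ be a Calabi--Yau 3-fold with $\Pic(X)=\Z.H$, for example the quintic. We prove that the S-duality conjecture for $X$ implies the Ooguri--Strominger--Vafa formula, in the form given by Denef and Moore, for the rank 0 Donaldson--Thomas invariants which count black holes. In the divisor class $kH$ the formula holds, with exponentially small relative error, at every coupling $g\ge Ck^{\sigma-3}$. Here $\sigma$ measures the growth of the curve counts of $X$. It is always finite, and is predicted to be 3.

The main step is a bound on all polar rank 0 invariants, including those whose destabilising factors have higher rank, in terms of rank 1 invariants alone.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective 3-fold with $K_X\cong\cO_X$, $H^1(\cO_X)=0$ and $\Pic(X)=\Z.H$, where $H$ is ample. Put $\kappa=H^3$, $c_2=c_2(X).H$ and
\[
\mathsf c_k=\frac{\kappa k^3+c_2k}{24},\qquad \chi_k=\chi(\cO_X(k))=\frac{\kappa k^3}{6}+\frac{c_2k}{12}.
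\]
For a rank zero class $v$ with $\ch_1(v)=kH$, $k>0$, let $\J(v)$ be the generalised Donaldson--Thomas invariant of Joyce--Song \cite{JS}. We call $k$ the \emph{degree} of $v$, and set
\[
Q=\ch_2(v).H,\qquad q_0=\ch_3(v)+\frac{c_2k}{24},\qquad \qh=q_0-\frac{Q^2}{2\kappa k},\qquad \mu=Q-\frac{\kappa k^2}{2}\in\Z/\kappa k.
\]
The triple $(k,\mu,\qh)$ determines $v$ up to tensoring by line bundles, so we may write $\J(v)=\J(k,\mu,\qh)$. The class $v$ is \emph{polar} if $\qh>0$. The structure sheaf of a divisor has $\qh=\mathsf c_k$, while black holes have $\qh<0$.

The OSV conjecture \cite{OSV} expresses the invariants of black holes as an integral transform of $|Z_{\rm top}|^2$, where $Z_{\rm top}$ is the topological string partition function. Denef and Moore \cite{DM} gave it a precise form and proposed a derivation; see also \cite{GSY,dB}. One first writes the most polar invariants as products of two curve counts, and then applies a modular transformation.

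The first step was carried out by Toda \cite{To} and, in arbitrary Picard rank, by Feyzbakhsh \cite[Theorems 1.1 and 4.1]{Fe}. It covers the range $\mathsf c_k-\qh=O(k^2)$, whereas the polar range has length of order $k^3$. Two problems stand between these results and the black hole invariants. One is to bound all the remaining polar terms. As Denef and Moore point out, these involve factors of higher rank which are not directly related to curve counts. The other is that the generating series are only expected to be mock modular. We solve both problems, and so reduce the OSV formula at strong coupling to the S-duality conjecture.

\subsection*{S-duality}
For $\tau=\tau_1+i\tau_2$ in the upper half plane, let
\[
h_{k,\mu}(\tau)=\sum_{\qh}\J(k,\mu,\qh)\,\ee^{-2\pi i\tau\qh},\qquad h_k=(h_{k,\mu})_{\mu\in\Z/\kappa k}.
\]

\begin{Con}[S-duality, {\cite{MSW,AP}}]\label{con}
The series $h_k$ converge, and there are functions $\mathcal R$ such that the completions
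\[
\hh_{k,\mu}=h_{k,\mu}+\sum_{p\ge2}\ \sum_{k_1+\dots+k_p=k}\ \sum_{\mu_1,\dots,\mu_p}\mathcal R^{k_1,\dots,k_p}_{\mu,\mu_1,\dots,\mu_p}\prod_{i=1}^ph_{k_i,\mu_i}
\]
have the following properties.
\begin{enumerate}
\item[(a)] The translation $\tau\mapsto\tau+1$ multiplies $\hh_{k,\mu}$ by a root of unity, and
\begin{equation}\label{S}
\hh_{k,\mu}(-1/\tau)=\frac{(-1)^{\chi_k-1}(-i\tau)^{-3/2}}{\sqrt{\kappa k}}\sum_{\nu}\ee^{-2\pi i\mu\nu/\kappa k}\,\hh_{k,\nu}(\tau).
\end{equation}
\item[(b)] There is a constant $C$ with $\big|\mathcal R^{k_1,\dots,k_p}_{\mu,\mu_1,\dots,\mu_p}(\tau)\big|\le(k+k/\tau_2)^{Cp}$.
\end{enumerate}
\end{Con}

This is weaker than the usual form of the conjecture, which prescribes the functions $\mathcal R$. In Picard rank one those functions solve a quadratic anomaly equation \cite[Section 5.2]{AMP}. They are therefore sums over binary trees of $(p-1)$-fold iterated Eichler integrals of unary theta series. Each integration contributes at most $k^C(\tau_2^{-1/2}+\tau_2^{-1})$, which gives (b). The conjecture has passed extensive numerical tests \cite{AFKPS,CYC}. \emph{We do not prove it here; it is a hypothesis of our main theorems.}

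\subsection*{Curve counts}
Let $\PT_{n,\beta}$ and $\DT_{n,\beta}$ be the stable pair and rank 1 DT invariants of degree $\beta\in\Z_{\ge0}$ and Euler characteristic $n$. By \cite{Pa,IP,DIW} there are Laurent polynomials $\Omega_\beta(y)=\Omega_\beta(y^{-1})$ such that
\begin{equation}\label{GV}
\sum_{n,\beta}\PT_{n,\beta}(-y)^nt^\beta=\exp\bigg(\sum_{\beta,r\ge1}\frac{t^{r\beta}}{r}\,\frac{\Omega_\beta(y^r)}{2-y^r-y^{-r}}\bigg).
\end{equation}
Their coefficients are the five-dimensional BPS indices. We call $\sigma\ge3$ a \emph{growth exponent} for $X$ if there is a constant $C$ such that all coefficients of $\Omega_\beta$ have absolute value at most $\exp(C\beta^{\sigma/2})$. Every $X$ has a growth exponent, see Lemma \ref{finite}. The entropy of five-dimensional black holes predicts that $\sigma=3$ is one \cite{KKV,HKMT}.

Fix $\epsilon>0$. We use the cut-off $\cC_k=\{(\beta,n):0\le\beta\le\epsilon k,\ |n|\le\epsilon k^2\}$, which corresponds to the case $\xi=1$ of \cite{To,Fe}. Define
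\[
Z_{\PT}(g,T)=\exp\Big(-\frac{\kappa T^3}{6g^2}-\frac{c_2T}{24}\Big)\sum_{(\beta,n)\in\cC_k}\PT_{n,\beta}\,(-\ee^{-g})^n\,\ee^{\beta T},
\]
define $Z_{\DT}$ in the same way using $\DT_{n,\beta}$, and put $|Z_{\rm top}|^2=Z_{\PT}(g,T)\,Z_{\DT}(g,\overline T)$. This product contains the MacMahon factor once, as it should. The variables $g,T,\overline T$ are independent, and the measure factor of Denef--Moore is given by the operator $\mathcal D=\partial_g-k\,\partial_T-k\,\partial_{\overline T}$.

If $\qh<0$, the \emph{coupling} of $v$ is $g_v=2\pi\sqrt{|\qh|/\mathsf c_k}$. The \emph{OSV integral} is
\begin{equation}\label{OSVint}
\operatorname{OSV}(v)=\frac1i\int_\Gamma\phi^2\,d\phi\int_\R\ee^{-2\pi\phi(q_0+Q\varphi)}\ \mathcal D\,|Z_{\rm top}|^2\ d\varphi .
\end{equation}
Here, after differentiating, we substitute
\[
g=\frac{2\pi}{\phi},\qquad T=2\pi i\varphi-\frac{gk}2,\qquad\overline T=-2\pi i\varphi-\frac{gk}2,
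\]
and $\Gamma$ is the segment $\phi=\frac{2\pi}{g_v}(1+it)$, $-1\le t\le1$, through the saddle point.

\begin{Thm}\label{main}
Assume Conjecture \ref{con} holds for $X$, and let $\sigma$ be a growth exponent. For every sufficiently small $\epsilon>0$ there are $C,\delta>0$ such that
\[
\J(v)=\operatorname{OSV}(v)\Big(1+O\big(\ee^{-\delta g_vk^2}\big)\Big)
\]
uniformly for all classes $v$ with $k\ge C$, $\qh<0$ and $g_v\ge Ck^{\sigma-3}$.
\end{Thm}

This is the range of couplings anticipated in \cite{DM}. For $\sigma=3$ it consists of all couplings above a constant which is independent of $k$. The leading term is the entropy formula of Maldacena--Strominger--Witten \cite{MSW}.

\begin{Cor}\label{entropy}
Under the same assumptions and in the same range, $\J(v)$ is positive and
\[
\J(v)=\frac{\chi_k}{\sqrt{\kappa k}}\Big(\frac{2\pi}{g_v}\Big)^{5/2}\sqrt{\frac{\pi}{g_v\mathsf c_k}}\ \exp\bigg(2\pi\sqrt{\frac{(\kappa k^3+c_2k)|\qh|}{6}}\bigg)\Big(1+O\Big(\ee^{-\delta g_v}+\frac1{g_vk^3}\Big)\Big).
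\]
\end{Cor}

Both statements rest on the following estimate.

\begin{Thm}\label{sparse}
Assume Conjecture \ref{con} holds for $X$, and let $\sigma$ be a growth exponent. There is a constant $C$ such that every non-zero rank zero invariant of degree $k>0$ satisfies
\[
\log|\J(k,\mu,\qh)|\ \le\ C\,(\mathsf c_k-\qh+Ck)^{\sigma/3}.
\]
\end{Thm}

For $\sigma=3$ the invariants therefore grow at most exponentially in the distance from the most polar term, at a rate independent of $k$. Up to the value of the constant, this is the sparseness condition which \cite{HKS,BCKMP} impose in order to extend the range of Cardy's formula.

\subsection*{Method}
We combine the two methods of \cite{Fe}. Wall-crossing for $v$ itself produces only factors of rank $0$ and $\pm1$ as long as $\mathsf c_k-\qh$ is a small multiple of $k^3$. For the other polar classes we do wall-crossing for the rank $-1$ class of a Joyce--Song pair, as in \cite{FT1,Fe,AFKPS,CYC}.

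In \cite{FT1,Fe} the twist defining the pair is very large, so that the resulting relations are triangular with respect to $k$. That costs a power of $k$ in the degrees of the curves involved. We take a twist of size $O(k)$ instead. The relation for $v$ then also contains rank zero classes of \emph{larger} degree, and triangularity in $k$ is lost. The new idea is to order the classes by a function which is concave in $\qh$, and to choose the twist separately for each $v$ so that the curve of competing classes is tangent to the level set through $v$. This restores triangularity, with enough room to absorb the other factors; see Section \ref{sec.JS}.

The Bogomolov--Gieseker conjecture assumed in \cite{To,Fe} is not needed, because the inequality of Li--Liu--Perry--Zhao \cite{LLPZ} suffices.

\subsection*{Outlook}
Three questions are not settled here: Conjecture \ref{con} itself, whether $\sigma=3$ is a growth exponent, and the case of higher Picard rank. We also make no claim at weak coupling $g_v\to0$, where multi-centred black holes are expected to spoil the formula \cite{DM}.

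\subsection*{Notation}
We fix a growth exponent $\sigma$. The letter $C$ denotes positive constants which may change from line to line. They depend only on $X$, on $\sigma$ and on the constants in the hypotheses above, and in Section \ref{sec.OSV} also on $\epsilon$. We write $m_+=\max(m,0)$.

\section{Tilt stability \& wall-crossing}

We use the weak stability conditions $\nu_{b,w}$, $w>b^2/2$, and the projection $\Pi$ of \cite[Section 2]{Fe}. A class $\al$ is written as $(\al_{(0)},\dots,\al_{(3)})$, where $\al_{(i)}=\ch_i(\al).H^{3-i}/\kappa$. We write $\al^R=\ee^{-RH}\al$ and $\Delta(\al)=\al_{(1)}^2-2\al_{(0)}\al_{(2)}$.

A line $\ell$ which meets the parabola $w=b^2/2$ at $b=R\pm a$, with $a>0$, has \emph{centre} $R$ and \emph{radius} $a$. Its gradient is $R$. We say that $\al$ \emph{lives on} $\ell$ if it is the class of an object of the tilted heart which is $\nu_{b,w}$-semistable of slope $R$ along $\ell$. Then $\al^R_{(1)}>0$ and $\al^R_{(2)}=\frac12a^2\al_{(0)}$. A sum of classes living on $\ell$ lives on $\ell$.

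\begin{Thm}[{\cite[Theorem 3.5]{BMS}, \cite[Theorem 1.1]{LLPZ}}]
There is a constant $C_0>0$ such that every class $\al$ living on a line of centre $R$ and radius $a$ satisfies
\begin{align}
\Delta(\al)&=\big(\al^R_{(1)}\big)^2-a^2\al_{(0)}^2\ \ge\ 0,\label{BG}\\
\al^R_{(3)}&\le\tfrac16a^2\al^R_{(1)}+C_0\sqrt{\Delta(\al)}.\label{BMT}
\end{align}
\end{Thm}

In particular, if $\al=\sum\al_i$ and all the $\al_i$ live on $\ell$, then
\begin{equation}\label{ranks}
a\sum_i|\operatorname{rank}\al_i|\ \le\ \al^R_{(1)}.
\end{equation}

\subsection*{Wall-crossing formula}
Let $\J^\pm_\ell(\al)$ be the invariants just above and just below $\ell$, and $\J_\infty(\al)$ the invariant for $w\gg0$. Only finitely many walls for $\al$ lie above $\ell$. The Joyce--Song formula applies to these invariants \cite[Section 4]{FT0}, \cite[Section 2]{Fe}, and has the shape
\begin{equation}\label{wcf}
\J^-_\ell(\al)-\J^+_\ell(\al)=\sum_{q\ge2}\ \sum_{\al_1+\dots+\al_q=\al}c(\al_1,\dots,\al_q)\prod_i\J^+_\ell(\al_i),
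\end{equation}
where the $\al_i$ live on $\ell$. Each coefficient is a sum over the $q^{q-2}$ trees on $q$ vertices. A tree contributes the product of the Euler pairings along its edges, times a number of absolute value at most $3^q$. We use three facts.
\begin{itemize}
\item $|c(\al_1,\dots,\al_q)|\le\big(3q\max_{i,j}(1,|\chi(\al_i,\al_j)|)\big)^q$.
\item The coefficient vanishes if all the pairings vanish.
\item For two classes whose slopes cross along $\ell$, the two orderings have total coefficient $\pm\chi(\al_1,\al_2)$.
\end{itemize}

\subsection*{Rank $\pm1$}
Let $\al=\ee^{jH}(-1,0,d,\gamma)$, so that $\kappa d,\kappa\gamma\in\Z$. Take a line through $\Pi(\al)$ with centre $R>j$, and put $x=R-j$. Then
\begin{equation}\label{rk1}
\al^R_{(1)}=x,\qquad a^2=x^2-2d,\qquad\al^R_{(3)}=\gamma-xd+\tfrac16x^3.
\end{equation}
If $\al$ lives on this line, \eqref{BG} and \eqref{BMT} become
\begin{equation}\label{BMT1}
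d\ge0,\qquad\gamma\le\tfrac23xd+C_0\sqrt{2d}.
\end{equation}
The same formulae hold for $\al=\ee^{jH}(1,0,-d,\gamma)$ and $x=j-R>0$. By \cite[Lemma 2.4]{Fe}, $\J_\infty(\al)$ equals $\PT_{-\kappa\gamma,\kappa d}$ in rank $-1$ and $\DT_{-\kappa\gamma,\kappa d}$ in rank $1$.

\subsection*{Rank zero}
A rank zero class of degree $k>0$ can be written as
\[
v=\ee^{RH}\big(0,\,k,\,0,\,\tfrac1{24}k^3-m\big).
\]
We call $R$ its \emph{slope} and $m$ its \emph{depth}, so that $\kappa m=\mathsf c_k-\qh$. All its walls have centre $R$, and $\J_\infty(v)=\J(v)$ by \cite[Lemma 5.2]{Fe}. Rank zero classes of equal slope have zero Euler pairing.

\begin{Lem}\label{rk0}
The class $v$ has no wall of radius $a>k/2$. If $\J(v)\ne0$ then $m\ge-C_0k$.
\end{Lem}

\begin{proof}
If $a>k/2$, then by \eqref{ranks} all factors have rank zero. Their slopes do not depend on $(b,w)$, so there is no wall. Hence if $\J(v)\ne0$, then $v$ lives on every line of centre $R$ and radius $a>k/2$. Let $a\to k/2$ in \eqref{BMT}.
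\end{proof}

\section{Growth of curve counts}

The arithmetic genus of a curve of degree $\beta$ in $X$ is at most $C\beta^2$; see for instance \cite[Section 1]{LLPZ}. Therefore
\begin{equation}\label{cast}
\PT_{n,\beta}=\DT_{n,\beta}=0\qquad\text{for }n<-C\beta^2.
\end{equation}
By \cite{Br}, the generating series of the $\DT_{n,\beta}$ is the product of \eqref{GV} with $M(y)^{\chi_{\rm top}(X)}$, where $M$ is the MacMahon function. The coefficient of $y^n$ in $M(y)^{\pm\chi_{\rm top}(X)}$ has absolute value at most $\exp(Cn^{2/3})$.

Let $F_\beta(y)$ be the coefficient of $t^\beta$ in the logarithm of \eqref{GV}. By \eqref{cast} it involves only exponents $\ge-C\beta^2$. M\"obius inversion writes $\Omega_\beta(y)/(2-y-y^{-1})$ as a combination of the series $F_{\beta/r}(y^r)$, $r\mid\beta$, with coefficients in $[-1,1]$. So $\Omega_\beta$ has degree at most $C\beta^2$.

\begin{Lem}\label{curves}
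We have
\begin{align*}
\log|\PT_{n,\beta}|&\le C\big(\beta^{\sigma/2}+\beta\log(2+|n|)\big),\\
\log|\DT_{n,\beta}|&\le C\big(\beta^{\sigma/2}+\beta\log(2+|n|)+|n|^{2/3}\big).
\end{align*}
\end{Lem}

\begin{proof}
Put $s=1/(1+\beta^2+|n|)$. For $|y|=\ee^{-s}$ and $1\le\beta'\le\beta$ we have $|F_{\beta'}(y)|\le s^{-2}\exp(C\beta'^{\sigma/2})$. Since $\beta^{\sigma/2}$ is superadditive, the coefficient of $t^\beta$ in \eqref{GV} is bounded by $2^\beta s^{-2\beta}\exp(C\beta^{\sigma/2})$ on this circle. Cauchy's estimate gives the first inequality. For the second, multiply by the MacMahon factor. By \eqref{cast}, only its coefficients up to order $|n|+C\beta^2$ contribute.
\end{proof}

The next lemma is crude, and serves only to show that our theorems are never vacuous. Normal cones are used in a similar spirit in \cite{McL} to bound genus zero invariants.

\begin{Lem}\label{finite}
Every $X$ has a growth exponent.
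\end{Lem}

\begin{proof}
We first show that $\log|\DT_{n,\beta}|$ is bounded by a polynomial in $\beta+|n|$. Fix $X\subset\PP^N$. Gotzmann's theorem \cite[Appendix C]{IK} embeds the Hilbert scheme $\mathcal H$ in a Grassmannian $\mathbb G$ of polynomially bounded dimension $D$. Let $\mathcal K$ and $\mathcal Q$ be the tautological sub- and quotient bundles. The ideal of $\mathcal H$ is generated by minors of a map from $\mathcal K^{\oplus(N+1)}$ to a trivial bundle, together with the components of some sections of $\mathcal Q$. The bundles $\Lambda^i\mathcal K(1)$ and $\mathcal Q^\vee(1)$ are globally generated, so the ideal becomes globally generated after twisting by $L=\cO_{\mathbb G}(N+1)$.

Let $E=\sum r_iE_i$ be the exceptional divisor of the blow-up of $\mathbb G$ along $\mathcal H$, and let $Z_i\subset\mathcal H$ be the image of $E_i$. The class $L-E$ is nef and relatively ample, so
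\[
\sum_ir_i\deg Z_i\ \le\ \sum_{j=0}^{D-1}E.L^j.(L-E)^{D-1-j}\ \le\ L^D\ \le\ (N+1)^DD!\,.
\]
By \cite{Be}, $\DT_{n,\beta}=\sum_i\pm r_i\,\chi(Z_i,\operatorname{Eu}_{Z_i})$. For a projective variety $Z$ of dimension $e$ with polar degrees $\delta_j$, we have $\chi(Z,\operatorname{Eu}_Z)=\sum_j(-1)^j(e+1-j)\delta_j$, and a generic projection to a hypersurface gives $0\le\delta_j\le(\deg Z)^{j+1}$; see \cite{Pi}. This proves the polynomial bound.

The same kind of bound follows for $\log|\PT_{n,\beta}|$. By \eqref{cast}, the coefficients of $y^n$ in $F_\beta$ for $n\le1$ involve only the $\PT_{n',\beta'}$ with $\beta'\le\beta$ and $|n'|\le C\beta^2$. So they are bounded by the exponential of a polynomial in $\beta$. By M\"obius inversion the same holds for the coefficients of $y^n$, $n\le0$, in $\Omega_\beta$, and by symmetry for all its coefficients.
\end{proof}

\section{Walls for rank one classes}

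Let $\al=(-1,0,d,\gamma)$ with $d\ge0$, and let $\ell$ be a line through $\Pi(\al)$ with centre $x>0$ and radius $a$. We call $\ell$ \emph{high} if $x<2a$. Above such a line $\al$ can only lose rank zero factors, as in \cite[Section 5]{Fe} and \cite[Section 2.4]{CYC}. We need to know how large these factors can be.

\begin{Def}
A \emph{chain} of length $p\ge0$ for $(\al,\ell)$ is a sequence of rank zero classes $v_1,\dots,v_p$ of positive degree, with $\J(v_i)\ne0$ and slopes $x<R_1\le\dots\le R_p$, such that
\[
\al_i\coloneqq\al-v_1-\dots-v_i
\]
lives on the line $\ell_i$ of centre $R_i$ through $\Pi(\al_{i-1})$, for $1\le i\le p$.
\end{Def}

For a chain, let $k_i$ and $m_i$ be the degree and depth of $v_i$. Write $\al_i=\ee^{j_iH}(-1,0,d_i,\gamma_i)$, where $j_i=k_1+\dots+k_i$. Put
\[
e_i=d_{i-1}-d_i,\qquad f_i=d-e_i,\qquad z_i=\frac{e_i}{k_i},\qquad G(k,e)=\frac{e^2}{2k}+\frac{ke}{2}.
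\]
Applying \eqref{rk1} to $\al_{i-1}=\al_i+v_i$ on $\ell_i$ gives
\begin{equation}\label{rec}
z_i=R_i-j_i+\tfrac12k_i,\qquad\gamma_{i-1}-\gamma_i=G(k_i,e_i)+k_id_i-m_i.
\end{equation}

\begin{Prop}\label{chains}
Suppose that $\ell$ is high, and put $K=2d/x$.
\begin{enumerate}
\item[(i)] Every chain satisfies $j_p\le x-a\le K$ and $z_i>x/2$. Moreover
\begin{equation}\label{key}
m_i+\gamma\ \le\ G(k_i,e_i)+f_i\big(\tfrac23z_i+CK\big),
\end{equation}
and
\begin{equation}\label{crude}
k_i(m_i+\gamma)\le Cd^2,\qquad\gamma_p\ge\gamma-Cd^2.
\end{equation}
\item[(ii)] There is an expansion
\[
\J^+_\ell(\al)=\sum_{\rm chains}c(v_\bullet)\,\J_\infty(\al_p)\prod_{i=1}^p\J(v_i)
\]
in which the sum of $|c(v_\bullet)|$ over the chains of length $p$ is at most $(2+d+|\gamma|)^{Cp}$. A chain of length one has coefficient $\pm\chi(\al_1,v_1)$.
\end{enumerate}
The same statements hold for $\al=(1,0,-d,\gamma)$, with all slopes and centres negated.
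\end{Prop}

\begin{proof}
(i) Put $\ell_0=\ell$, and let $a_i$ be the radius of $\ell_i$. Both $\ell_{i-1}$ and $\ell_i$ pass through $\Pi(\al_{i-1})$, and the centres do not decrease. So \eqref{rk1} shows that $a_i$ is non-decreasing in $i$ and $R_i-a_i$ is non-increasing. By \eqref{BG} we have $R_i-j_i\ge a_i$. Therefore
\[
j_i\le R_i-a_i\le x-a=\frac{2d}{x+a}\le K,\qquad z_i\ge a_i+\tfrac12k_i>\tfrac12x.
\]
We may assume $p\ge1$, so that $K\ge1$. Since $\kappa d_i$ is a non-negative integer, \eqref{BMT1} gives
\[
\gamma_i\le d_i\big(\tfrac23z_i+C\big).
\]
For $l<i$ we have $z_l\le R_i\le z_i+K$, as well as $k_l\le K$, $d_l/z_l\le K$ and $z_l\ge\frac12$. Together with Lemma \ref{rk0} and \eqref{rec}, these give
\[
\gamma_{l-1}-\gamma_l\ \le\ e_l\Big(\frac{z_l}2+\frac{k_l}2+\frac{d_l+C_0}{z_l}\Big)\ \le\ e_l\big(\tfrac12z_i+CK\big).
\]
Now
\[
m_i+\gamma=G(k_i,e_i)+k_id_i+\gamma_i+\sum_{l<i}(\gamma_{l-1}-\gamma_l)\qquad\text{and}\qquad f_i=d_i+\sum_{l<i}e_l,
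\]
which proves \eqref{key}. Multiplying it by $k_i$ and using $k_i^2\le K^2\le2d$ gives the first part of \eqref{crude}. The second part follows by summing \eqref{rec}, because $k_i\le2e_i$ and $\sum e_i\le d$.

(ii) All lines through $\Pi(\al)$ above $\ell$ are high. Consider a decomposition of $\al$ on such a line, with centre $x'$ and radius $a'$. By \eqref{ranks} it has exactly one factor $\al'$ of rank $-1$, and the other factors have rank zero. Their degrees add up to at most $x'-a'<a'$, so by Lemma \ref{rk0} their invariants take the large volume values. The line is also high for the twist of $\al'$ with $\ch_1=0$.

We may therefore apply \eqref{wcf} to all walls above $\ell$, and repeat the process for each $\al'$. It terminates because $\kappa d$ decreases. The terms produced are indexed by chains, since partial sums of factors on a wall live on that wall. By (i) and Lemma \ref{rk0}, the number $p$ and all coordinates of the $v_i$ are bounded by a power of $2+d+|\gamma|$. The claims about the coefficients now follow from the facts listed after \eqref{wcf}.

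Only \eqref{ranks}--\eqref{BMT1} and Lemma \ref{rk0} were used, so the proof applies to rank $1$ as well.
\end{proof}

\section{Estimates for mock modular forms}

From now on we assume Conjecture \ref{con}. Let $\|\cdot\|$ denote the Euclidean norm. Part (a) of the conjecture implies that $\tau_2^{-3/4}\|\hh_k(\tau)\|$ is invariant under $\operatorname{SL}_2(\Z)$. Write $h_k^{\rm np}$ for the part of $h_k$ with $\qh\le0$.

\begin{Lem}\label{mock}
There is a constant $C_1$ with the following property. Take $Y\ge2$ and real numbers $\lambda_1,\dots,\lambda_k$. Put $A_1=0$ and
\[
A_l=\max_{p\ge2,\ l_1+\dots+l_p=l}(lY)^{C_1p}\,\ee^{\lambda_{l_1}+\dots+\lambda_{l_p}}.
\]
Suppose that for all $l\le k$ we have
\begin{equation}\label{hyp}
\sum_{\mu,\ \qh>0}|\J(l,\mu,\qh)|\,\ee^{2\pi Y\qh}\le\ee^{\lambda_l}\qquad\text{and}\qquad A_l\le\ee^{\lambda_l}.
\end{equation}
Then for $l\le k$ and $1/Y\le\tau_2\le Y$,
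\[
\|\hh_l-h_l\|\le A_l,\qquad\|\hh_l\|\le14\,\ee^{\lambda_l},\qquad\|h_l\|\le15\,\ee^{\lambda_l}.
\]
Moreover $\|h_l^{\rm np}\|\le12\,\ee^{\lambda_l}$ whenever $\tau_2\ge\frac12$.
\end{Lem}

\begin{proof}
We use induction on $l$. The difference $\hh_l-h_l$ has at most $l^{Cp}$ terms with $p$ factors. So its bound follows from the inductive hypothesis and Conjecture \ref{con}(b), once $C_1$ is large enough.

The function $\|h^{\rm np}_l\|^2$ is subharmonic, periodic in $\tau_1$ and bounded as $\tau_2\to\infty$. Hence the maximum $M$ of $\|h_l^{\rm np}\|$ on $\tau_2\ge\frac12$ is attained at a point $\tau$ with $\tau_2=\frac12$. The equivalent point $\tau'$ in the standard fundamental domain satisfies $\frac{\sqrt3}2\le\tau'_2\le2$. At both points $\|\hh_l-h_l^{\rm np}\|\le2\ee^{\lambda_l}$. Thus
\[
M\ \le\ \|\hh_l(\tau)\|+2\ee^{\lambda_l}\ \le\ 3^{-3/8}\|\hh_l(\tau')\|+2\ee^{\lambda_l}\ \le\ 3^{-3/8}M+4\ee^{\lambda_l},
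\]
which gives $M\le12\ee^{\lambda_l}$. It follows that $\|\hh_l\|\le14\ee^{\lambda_l}$ for $\frac12\le\tau_2\le Y$. A point with $1/Y\le\tau_2\le\frac12$ is equivalent to one with imaginary part in $[\frac{\sqrt3}2,Y]$, so the bound holds there too.
\end{proof}

To check \eqref{hyp} we use two facts. By Lemma \ref{rk0}, $h_l$ has at most $Cl^4$ non-zero polar terms. Also, if $l=l_1+\dots+l_p$ with $p\ge2$, then
\begin{equation}\label{gap}
l^3-\sum l_i^3\ \ge\ l\sum l_i(l-l_i)\ \ge\ \tfrac12p\,l^2.
\end{equation}

\begin{Cor}\label{cardy}
Let $B\ge0$, and suppose that $\log|\J|\le Bl^\sigma$ for all polar classes of degree $l\le k$. Then every class $v$ of degree $k$ and depth $m$ satisfies
\[
\log|\J(v)|\ \le\ Bk^\sigma+C\big(k^3+k\sqrt{km_+}\,\big),
\]
where $C$ does not depend on $B$.
\end{Cor}

\begin{proof}
For any $Y\ge2$, the numbers $\lambda_l=Bl^\sigma+CYl^3$ satisfy \eqref{hyp} if $C$ is large. Integrating along $\tau_2=1/Y$ gives $|\J(v)|\le15\exp(\lambda_k-2\pi\qh/Y)$. Now take $Y=2+\sqrt{m_+/k^3}$.
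\end{proof}

\section{Joyce--Song pairs with a small twist}\label{sec.JS}

This section contains the main step.

\begin{Prop}\label{polar}
Every rank zero class $v$ of degree $k>0$ and depth $m$ satisfies
\[
\log|\J(v)|\le C(k^3+m_+)^{\sigma/3}.
\]
\end{Prop}

\begin{proof}
Choose $m_0\ge\max(1,C_0)$ such that all polar classes have $m\le m_0k^3$, and put $u_0=(3m_0)^{1/3}$. We then choose three more constants in the following order: first a small $c>0$, then a small $\eta>0$, and finally a large $\theta$. Constants $C$ are independent of all three. Constants $C_\eta,c_\eta>0$ may depend on $c$ and $\eta$, but not on $\theta$.

For a class with $\J(v)\ne0$, define
\[
u=(m+2m_0k^3)^{1/3},\qquad\rho=k+\eta u.
\]
Lemma \ref{rk0} gives $u\ge k$, and polar classes have $u\le u_0k$. It suffices to prove
\begin{equation}\label{claim}
\log|\J(v)|\le\theta\rho^\sigma.
\end{equation}
Up to tensoring by line bundles, only finitely many classes have $\rho$ below a given bound. So we may assume \eqref{claim} for all classes with smaller $\rho$. Corollary \ref{cardy} then shows that every class $v'$ of degree $l$ and depth $m'$ with $(1+\eta u_0)l<\rho$ satisfies
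\begin{equation}\label{small}
\log|\J(v')|\le\theta(1+\eta u_0)^\sigma l^\sigma+C\Big(l^3+l\sqrt{lm'_+}\Big).
\end{equation}

Suppose first that $u\ge2u_0k$. Then $\rho\ge(1+\eta u_0)k+\frac12\eta u$, so \eqref{small} applies to $v$ itself. Its last term is at most $Cu^3\le\theta(\frac12\eta u)^\sigma$, and \eqref{claim} follows. From now on assume $k\le u<2u_0k$, so that $|m|\le Ck^3$.

\medskip
\textbf{Step 1. The choice of twist.} Let $R$ be the slope of $v$ and put $z=R-k/2$. Tensoring by $\cO_X(1)$ increases $z$ by $1$. So we may assume that $z$ lies within distance $1$ of the positive root of
\begin{equation}\label{tangent}
z^2-kz=6u^2/\eta+12m_0k^2.
\end{equation}
For small $\eta$ this implies
\begin{equation}\label{zsize}
\frac kz\le\sqrt\eta,\qquad z\le C_\eta k,\qquad\frac1{z^2}\le\frac{\eta}{3u^2}\le\frac3{z^2}.
\end{equation}
Consider the class
\[
\al=v+[\cO_X(k)[1]]=(-1,0,d,\gamma),\qquad d=kz,\qquad\gamma=G(k,d)-m.
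\]
Let $\ell$ be the line through $\Pi(\al)$ with centre $x=z/2$. It is high by \eqref{zsize}. We have $\gamma\ge\frac12dz-Ck^3$, while $\frac23xd=\frac13dz$. So \eqref{BMT1} fails on $\ell$, and $\J^+_\ell(\al)=0$. Proposition \ref{chains} gives the relation
\begin{equation}\label{relation}
0=\sum_{\rm chains}c(v_\bullet)\,\J_\infty(\al_p)\prod_i\J(v_i),
\end{equation}
with $K=4k$ and $z_i>z/4$.

The one-term sequence $(v)$ is a chain. Its contribution is $\pm\chi(\cO_X(k),v)\,\J(v)$, and
\[
\chi(\cO_X(k),v)=\kappa\Big(\tfrac12k(z-\tfrac12k)^2+\tfrac1{24}k^3-m\Big)+\tfrac1{12}c_2k
\]
is a positive integer. It remains to show that the other chains contribute at most $\exp(\theta\rho^\sigma)$ in total.

\medskip
\textbf{Step 2. Bounds valid for every chain.} Put $\xi_i=e_i/d$, so that $\sum\xi_i\le1$. Multiply \eqref{key} by $k_i$, and use $m_i+\gamma\ge d^2/2k-Ck^3$. This gives
\[
\frac{k_id^2}{2k}\Big(1-\frac{Ck}z\Big)\ \le\ \frac{e_i^2}2+\frac23e_if_i\ =\ \frac{d^2}{6}\,\xi_i(4-\xi_i)\ \le\ \frac{d^2}{2}\sqrt{\xi_i}.
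\]
Squaring and summing, we find
\begin{equation}\label{squares}
\sum k_i^2\le(1+C\sqrt\eta)\,k^2.
\end{equation}
Since $\gamma>0$, \eqref{crude} gives $k_im_i\le Cd^2$. So \eqref{small} implies
\begin{equation}\label{minor}
\log|\J(v_i)|\le\theta(1+\eta u_0)^\sigma k_i^\sigma+C_\eta k^2k_i\qquad\text{if }k_i\le(1-c)k.
\end{equation}
We have $d_p\le d\le C_\eta k^2$, and $|\gamma_p|\le C_\eta k^4$ whenever $\J_\infty(\al_p)\neq0$, by \eqref{crude} and \eqref{cast}. So Lemma \ref{curves} gives
\begin{equation}\label{core}
\log|\J_\infty(\al_p)|\le C_\eta k^{\sigma-2}d_p.
\end{equation}
Finally $p\le4k$, and the coefficients of the chains of length $p$ have total size at most $(2k)^{C_\eta p}$.

\medskip
\textbf{Step 3. Chains without a large factor.} Suppose that $k_i\le(1-c)k$ for all $i$; this includes the empty chain. By \eqref{squares}, for small $\eta$ we have
\[
(1+\eta u_0)^\sigma\sum k_i^\sigma\le(1-\tfrac c2)k^\sigma.
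\]
By \eqref{minor} and \eqref{core}, these chains together contribute at most
\[
\exp\big(\theta(1-\tfrac c2)k^\sigma+C_\eta k^\sigma\big),
\]
which is less than $\frac12\exp(\theta\rho^\sigma)$ for large $\theta$.

\medskip
\textbf{Step 4. A large factor has smaller $\rho$.} Now suppose that some $v_i$ has degree $k'>(1-c)k$. Let $m',u',\rho'$ be its invariants, and put $f=f_i$ and $s=k'-k$. By \eqref{squares}, $|s|\le ck$. We claim that
\begin{equation}\label{drop}
\rho-\rho'\ \ge\ \frac{s^2}{k}+\frac{f}{40z}.
\end{equation}
Since $G(k',d)\ge G(k',e_i)+fz_i$, inequality \eqref{key} gives
\[
m'+\gamma\ \le\ G(k',d)-f\big(\tfrac13z_i-Ck\big)\ \le\ G(k',d)-\tfrac1{20}fz.
\]
In terms of $U(t)=G(t,d)-\gamma+2m_0t^3$, this says $u'^3\le U(k')-\frac1{20}fz$. We have $U(k)=u^3$, and $U''\le Cz^2/k$ on $[k/2,2k]$. The choice \eqref{tangent} was made so that
\[
U'(k)=-\tfrac12z^2+\tfrac12kz+6m_0k^2=-\frac{3u^2}{\eta}+O(z).
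\]
Put $\omega=u'-u$. Then $u'^3-u^3\ge3u^2\omega+2u\omega^2$, so Taylor's theorem gives
\[
3u^2\omega+2u\omega^2\ \le\ -\frac{3u^2}\eta s+Cz|s|+\frac{Cz^2s^2}k-\frac{fz}{20}.
\]
Multiply by $\eta/3u^2$ and use \eqref{zsize}. Since $s$ is an integer we have $|s|\le s^2$, and we obtain
\begin{equation}\label{taylor}
\rho'-\rho\ =\ s+\eta\omega\ \le\ -\frac{2\eta\omega^2}{3u}+\frac{C_2s^2}{k}-\frac f{20z}.
\end{equation}
Here $C_2$ is independent of $c,\eta,\theta$. We take $c\le\min\big(\frac1{4000},\frac1{4C_2}\big)$.

If $\eta|\omega|\ge|s|/2$, then for small $\eta$
\[
\frac{2\eta\omega^2}{3u}\ \ge\ \frac{s^2}{12u_0\eta k}\ \ge\ \frac{(C_2+1)s^2}{k},
\]
and \eqref{drop} follows. If $\eta|\omega|<|s|/2$, then $|\rho'-\rho|>|s|/2$. But \eqref{taylor} gives $\rho'-\rho\le\frac14|s|-\frac f{20z}$, so we must have $\rho'-\rho<-\frac12|s|$. Averaging these two upper bounds gives $\rho-\rho'\ge\frac18|s|+\frac f{40z}$, which again implies \eqref{drop}.

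\medskip
\textbf{Step 5. Chains with a large factor.} If $s=f=0$, then $p=1$ and $d_1=0$. Such a chain contributes only if $\gamma_1=0$, in which case it is the chain $(v)$.

For every other chain, \eqref{drop} gives $\rho-\rho'\ge c_\eta/k$, because $\kappa f\in\Z$. So the inductive hypothesis applies to $v_i$:
\[
\log|\J(v_i)|\ \le\ \theta\rho'^\sigma\ \le\ \theta\rho^\sigma-\theta k^{\sigma-1}(\rho-\rho').
\]
By \eqref{squares} and \eqref{drop}, the remaining factors satisfy
\[
\sum_{l\ne i}k_l^2\le3ck^2,\qquad\sum_{l\ne i}k_l\le\frac{4f}z\le160(\rho-\rho'),\qquad d_p\le f\le C_\eta k(\rho-\rho').
\]
In particular $k_l^\sigma\le3ck^{\sigma-1}k_l$ for $l\ne i$. We may assume $(1+\eta u_0)^\sigma\le2$. Then \eqref{minor} and \eqref{core} give
\[
\log\Big|\J_\infty(\al_p)\prod_{l\ne i}\J(v_l)\Big|\ \le\ (960c\,\theta+C_\eta)\,k^{\sigma-1}(\rho-\rho')\ \le\ \tfrac12\theta k^{\sigma-1}(\rho-\rho').
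\]
Also $p\le1+160(\rho-\rho')$, so $\rho-\rho'\ge c_\eta p/k$. These chains therefore contribute at most
\[
\exp(\theta\rho^\sigma)\sum_{p\ge1}(2k)^{C_\eta p}\exp\big(-c_\eta\theta k^{\sigma-2}p\big).
\]
For large $\theta$ this is less than $\frac12\exp(\theta\rho^\sigma)$, for every $k\ge1$. Together with Step 3 and \eqref{relation}, this proves \eqref{claim}.
\end{proof}

Feeding Proposition \ref{polar} back into Corollary \ref{cardy}, we get
\begin{equation}\label{all}
\log|\J(v)|\le C\big(k^\sigma+k\sqrt{km_+}\,\big)
\end{equation}
for every rank zero class $v$ of degree $k>0$.

\section{Walls for very polar classes}

Let $v$ have degree $k$, slope $R\in[0,1)$ and depth $m\ge-C_0k$. Put $\mt=m+(C_0+1)k$, so that $\mt\ge k$.

\begin{Lem}\label{walls}
Suppose that $\mt\le k^3/100$. If $v$ lives on a line $\ell$ of radius $a$, then $k-2a\le24\mt/k^2$. Every non-zero term of \eqref{wcf} on $\ell$ has one factor $\al_-$ of rank $-1$ and one factor $\al_+$ of rank $1$, and its other factors have rank zero. Moreover:
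\begin{itemize}
\item the rank zero factors have total degree at most $k-2a$ and depths at most $C\mt$;
\item in the notation of \eqref{rk1}, each of $\al_\pm$ satisfies
\[
x-a\le k-2a,\qquad x<2a,\qquad d\le12\mt/k,\qquad|\gamma|\le C\mt.
\]
\end{itemize}
\end{Lem}

\begin{proof}
Inequality \eqref{BMT} for $v$ gives $a^2\ge k^2/4-6\mt/k$. Hence $k-2a\le24\mt/k^2$ and $a>k/3$. Terms in which all factors have rank zero vanish, so \eqref{ranks} gives the statement about ranks, and also $a\le k/2$.

The numbers $\al^R_{(1)}$ of the factors are positive and add up to $k$, and those of $\al_\pm$ are at least $a$. This gives the bounds on the total degree, on $x$, and on $d=\frac12(x-a)(x+a)$.

By \eqref{BG} and \eqref{BMT}, the additive quantity $(\frac16a^2+C_0)\al^R_{(1)}-\al^R_{(3)}$ is non-negative on every factor. On $v$ it is at most $\mt$, so it is at most $\mt$ on every factor. For a rank zero factor of degree $l$, this bounds the depth by $\mt+l^3/24\le C\mt$. For $\al_\pm$ the quantity equals $\frac23xd+C_0x-\gamma$, which gives $|\gamma|\le C\mt$.
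\end{proof}

\begin{proof}[Proof of Theorem \ref{sparse}]
We must show that $\log|\J(v)|\le C\mt^{\sigma/3}$. If $\mt\ge k^3/100$, this is Proposition \ref{polar}.

Otherwise, by Lemma \ref{walls}, the invariant of $v$ vanishes below the lines described there. So $\J(v)$ is the sum of the jumps across them. The rank zero factors have degree less than $a$, so they contribute their large volume invariants. Expand $\J^+_\ell(\al_\pm)$ using Proposition \ref{chains}. This writes $\J(v)$ as a combination of products of one stable pair invariant, one rank 1 DT invariant, and some rank zero invariants.

By Lemma \ref{walls} and \eqref{crude}, the rank zero classes in such a product have degrees $k_i$ and depths $m_i$ with
\[
j\coloneqq\sum k_i\le C\mt/k^2,\qquad k_im_i\le C\mt^2/k^2.
\]
Since $\mt\le k^3$, \eqref{all} bounds the logarithm of their product by
\[
C(j^\sigma+j\mt/k)\le C\mt^{\sigma/3}.
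\]
The two curve counts have $\beta\le C\mt/k\le C\mt^{2/3}$. By \eqref{crude} and \eqref{cast} they also have $|n|\le C(\mt+\mt^2/k^2)$. So Lemma \ref{curves} bounds their logarithms by $C\mt^{\sigma/3}$.

Finally, each product has at most $2+C\mt/k^2$ factors, whose coordinates are bounded by a power of $k$. Hence the coefficients have total size at most $k^{C(1+\mt/k^2)}\le\exp(C\mt)$.
\end{proof}

We also need the formula of Toda \cite{To} and Feyzbakhsh \cite[Theorem 1.1]{Fe}. We include its proof, since we have only the inequality \eqref{BMT} at our disposal. For $\mathbf p=(\beta_1,n_1,\beta_2,n_2)\in\cC_k\times\cC_k$, put
\begin{gather*}
\nu_{\mathbf p}=\beta_1-\beta_2,\qquad\chi_{\mathbf p}=\chi_k-k(\beta_1+\beta_2)-n_1-n_2,\\
M_{\mathbf p}=n_1+n_2+\frac k2(\beta_1+\beta_2)+\frac{\nu_{\mathbf p}^2}{2\kappa k},\qquad W_{\mathbf p}=\chi_{\mathbf p}\,\PT_{n_1,\beta_1}\DT_{n_2,\beta_2},
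\end{gather*}
and define
\[
h^{\rm top}_{k,\nu}(\tau)=\sum_{\nu_{\mathbf p}\equiv\nu\bmod\kappa k}(-1)^{\chi_{\mathbf p}-1}\,W_{\mathbf p}\ \ee^{2\pi i\tau(M_{\math b p}-\mathsf c_k)}.
\]
If $\epsilon$ is small and $W_{\mathbf p}\ne0$, then \eqref{cast} gives $n_i\ge-k\beta_i/5$. Together with Lemma \ref{curves}, this shows that for large $k$
\begin{equation}\label{W}
M_{\mathbf p}\ge\tfrac14\sum_{i=1}^2\big(|n_i|+k\beta_i\big),\qquad|W_{\mathbf p}|\le2\chi_k\exp\big(Ck^{\sigma-3}M_{\mathbf p}\big).
\end{equation}

\begin{Prop}\label{extreme}
For each sufficiently small $\epsilon>0$ there is $\epsilon'>0$ such that, for large $k$, the series $h_k$ and $h_k^{\rm top}$ have the same coefficients in depth $m\le\epsilon'k^2$.
\end{Prop}

\begin{proof}
For small $\epsilon'$, Lemma \ref{walls} gives $k-2a<1$ on every wall. So there are no rank zero factors, and $\J^+_\ell(\al_\pm)=\J_\infty(\al_\pm)$ by Proposition \ref{chains}. The factors have Chern characters
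\[
\ch(\al_-)=\ee^{jH}(-1,0,\beta_1,-n_1),\qquad\ch(\al_+)=\ee^{(j+k)H}(1,0,-\beta_2,-n_2),
\]
and Lemma \ref{walls} shows that $\mathbf p\in\cC_k\times\cC_k$. A direct computation shows that $\al_-+\al_+$ has $\mu=\nu_{\mathbf p}$ and $\qh=\mathsf c_k-M_{\mathbf p}$, and that $\chi(\al_+,\al_-)=\chi_{\mathbf p}$. By the two-term case of \eqref{wcf}, this decomposition contributes $(-1)^{\chi_{\mathbf p}-1}W_{\mathbf p}$ to $\J(v)$, exactly as in the proof of \cite[Theorem 1.1]{Fe}.

Conversely, take any $\mathbf p\in\cC_k\times\cC_k$ with $W_{\mathbf p}\ne0$ and with these values of $\mu$ and $\qh$. There is a unique $j$ for which $\al_-+\al_+=v$. By \eqref{rk1}, the line $\ell$ through $\Pi(\al_\pm)$ has
\[
a^2\ge(k/2-\epsilon)^2-2\epsilon k,
\]
so $k-2a\le12\epsilon<1$. Hence again $\J^+_\ell(\al_\pm)=\J_\infty(\al_\pm)\ne0$. So both classes live on $\ell$, and this decomposition occurs in \eqref{wcf}.
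\end{proof}

\section{OSV conjecture}\label{sec.OSV}

Throughout this section $k$ is large and $Y\ge C_3k^{\sigma-3}$, where $C_3$ is a sufficiently large constant. The letter $\delta$ denotes small positive constants, which may change from line to line.

\begin{Lem}\label{errors}
Put $E=\exp(2\pi Y\mathsf c_k-\delta Yk^2)$. Then
\begin{enumerate}
\item[(i)] $\|\hh_k-h_k\|\le E$ for $1/Y\le\tau_2\le Y$,
\item[(ii)] $\|\hh_k\|\le E$ for $\frac12\le\tau_2\le Y/2$,
\item[(iii)] $\|h_k-h_k^{\rm top}\|\le E$ for $\frac12\le\tau_2\le Y$.
\end{enumerate}
\end{Lem}

\begin{proof}
By Theorem \ref{sparse}, the polar classes of degree $l\le k$ satisfy
\begin{equation}\label{hagedorn}
\log|\J|\le Ck^{\sigma-3}\mt,\qquad\qh\le\tfrac1{24}\kappa l^3+Cl-\kappa\mt.
\end{equation}
So the numbers $\lambda_l=2\pi Y(\frac1{24}\kappa l^3+Cl)$ satisfy the first condition of \eqref{hyp}. By \eqref{gap},
\[
\lambda_l-\sum\lambda_{l_i}\ge\tfrac{\pi}{24}\,\kappa\,p\,Yl^2.
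\]
This gives the second condition, and shows that $A_k\le\exp(\lambda_k-\delta Yk^2)$. Now Lemma \ref{mock} proves (i). The same argument with $Y/2$ in place of $Y$ proves (ii).

For (iii), apply Lemma \ref{mock} with $Y=2$ and $\lambda_l=Cl^\sigma$. This gives $\|h_k^{\rm np}\|\le\exp(Ck^\sigma)\le\exp(\pi Y\mathsf c_k)$. By Proposition \ref{extreme}, the remaining terms of $h_k-h_k^{\rm top}$ have depth $m\ge\epsilon'k^2$. There are at most $k^C$ of them. By \eqref{hagedorn} and \eqref{W}, each has absolute value at most $\exp(2\pi Y\mathsf c_k-\pi Y\kappa m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{entropy}]
Take $Y=g_v/2\pi$, so that $-\qh=Y^2\mathsf c_k$. Put
\[
S=2g_v\mathsf c_k=2\pi\sqrt{(\kappa k^3+c_2k)|\qh|/6}.
\]

\textbf{Step 1. The modular transformation.} We start from
\[
\J(v)=\int_{-1/2}^{1/2}h_{k,\mu}(\tau)\,\ee^{2\pi i\tau\qh}\,d\tau_1,\qquad\tau_2=1/Y.
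\]
On this segment $|\ee^{2\pi i\tau\qh}|=\ee^{S/2}$. By Lemma \ref{errors}(i), we may replace $h_k$ by $\hh_k$ at the cost of an error $O(E\ee^{S/2})$.

If $|\tau_1|\ge1/Y$, every point equivalent to $\tau$ has imaginary part at most $Y/2$. So $\|\hh_k(\tau)\|\le E$ by Lemma \ref{errors}(ii).

If $|\tau_1|\le1/Y$, then $\tau=i\phi$ with $\phi\in\Gamma$, and $-1/\tau=i/\phi$ has imaginary part in $[Y/2,Y]$. We apply \eqref{S}, and then parts (i) and (iii) of Lemma \ref{errors} at the point $i/\phi$. Altogether,
\begin{equation}\label{arc}
\J(v)=\frac{(-1)^{\chi_k-1}}{i\sqrt{\kappa k}}\int_\Gamma\phi^{3/2}\,\ee^{-2\pi\phi\qh}\sum_\nu\ee^{-2\pi i\mu\nu/\kappa k}\,h^{\rm top}_{k,\nu}(i/\phi)\,d\phi+O\big(\ee^{S-\delta g_vk^2}\big).
\end{equation}
Now $(-1)^{\chi_{\mathbf p}-\chi_k}=(-1)^{k\nu_{\mathbf p}+n_1+n_2}$ and $\ee^{-2\pi i\mu\nu/\kappa k}=(-1)^{k\nu}\ee^{-2\pi iQ\nu/\kappa k}$. So, with $g=2\pi/\phi$, the main term of \eqref{arc} is
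\begin{equation}\label{sum}
\sum_{\mathbf p}\frac{(-1)^{n_1+n_2}\,W_{\mathbf p}\ \ee^{-2\pi iQ\nu_{\mathbf p}/\kappa k}}{i\sqrt{\kappa k}}\int_\Gamma\phi^{3/2}\,\ee^{-2\pi\phi\qh+g(\mathsf c_k-M_{\mathbf p})}\,d\phi.
\end{equation}

\medskip
\textbf{Step 2. Comparison with $|Z_{\rm top}|^2$.} Let
\[
F=-\frac{\kappa(T^3+\overline T^3)}{6g^2}-\frac{c_2(T+\overline T)}{24}.
\]
After the substitution in \eqref{OSVint} we have
\[
T^2+\overline T^2=\tfrac12g^2k^2-8\pi^2\varphi^2,\qquad T^3+\overline T^3=-\tfrac14g^3k^3+12\pi^2gk\varphi^2.
\]
Hence $F=g\mathsf c_k-\pi\phi\kappa k\varphi^2$ and $\mathcal DF=\chi_k$. So $\mathcal D$ multiplies the term of $|Z_{\rm top}|^2$ indexed by $\mathbf p$ by $\chi_{\mathbf p}$, and the result is
\[
(-1)^{n_1+n_2}\,W_{\mathbf p}\,\exp\Big(g\big(\mathsf c_k-n_1-n_2-\tfrac k2(\beta_1+\beta_2)\big)-\pi\phi\kappa k\varphi^2+2\pi i\nu_{\mathbf p}\varphi\Big).
\]
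Since $\operatorname{Re}\phi>0$,
\[
\int_\R\ee^{-\pi\phi\kappa k\varphi^2-2\pi\phi Q\varphi+2\pi i\nu\varphi}\,d\varphi=\frac{1}{\sqrt{\phi\kappa k}}\exp\Big(-\frac{g\nu^2}{2\kappa k}-\frac{2\pi iQ\nu}{\kappa k}+\frac{\pi\phi Q^2}{\kappa k}\Big).
\]
Substituting this into \eqref{OSVint} gives exactly \eqref{sum}. Thus
\begin{equation}\label{additive}
\J(v)=\operatorname{OSV}(v)+O\big(\ee^{S-\delta g_vk^2}\big).
\end{equation}

\medskip
\textbf{Step 3. The size of the main term.} On $\Gamma$ we have
\[
-2\pi\phi\qh+g\mathsf c_k=S-\frac{g_v\mathsf c_k\,t^2}{1+it},\qquad\operatorname{Re}g\ge\tfrac12g_v.
\]
Put
\[
\Lambda=\frac{\chi_k}{\sqrt{\kappa k}}\Big(\frac{2\pi}{g_v}\Big)^{5/2}\sqrt{\frac\pi{g_v\mathsf c_k}}\ \ee^S.
\]
By Laplace's method, the term $\mathbf p=0$ of \eqref{sum} equals $\Lambda\big(1+O(1/g_v\mathsf c_k)\big)$. Any other term has absolute value at most $C\Lambda\,|W_{\mathbf p}/\chi_k|\,\ee^{-g_vM_{\mathbf p}/2}$. By \eqref{W} and our assumption on $g_v$, these terms add up to $O(\Lambda\ee^{-\delta g_v})$. So
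\[
\operatorname{OSV}(v)=\Lambda\Big(1+O\Big(\ee^{-\delta g_v}+\frac1{g_vk^3}\Big)\Big).
\]
In particular $|\operatorname{OSV}(v)|\ge(g_vk)^{-C}\ee^S$. After decreasing $\delta$, \eqref{additive} gives Theorem \ref{main}. Combining it with the last display gives Corollary \ref{entropy}.
\end{proof}

\end{document}
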